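\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\ol}{\overline}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title[Ratios of OP's and point perturbation]
{Ratios of orthogonal polynomials and point perturbation on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wong proved that if the Verblunsky coefficients of a measure on the unit circle have bounded variation and a non-zero limit, then a point mass placed in the spectral gap changes them by a sequence of bounded variation, whose limit she computed. We give a short, self-contained proof of the whole theorem. It rests on two scalar recursions and one contraction estimate, and no matrix is diagonalized.

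The same argument proves the asymptotically periodic version. In both settings, it shows that the limits exist without the bounded variation hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $d\mu$ be a probability measure with infinite support on $\T=\{z:|z|=1\}$, and let $\langle f,g\rangle=\int\ol f g\,d\mu$. Write $\Phi_n$ and $\vp_n$ for its monic orthogonal and orthonormal polynomials, and $\Phi_n^*(z)=z^n\ol{\Phi_n(1/\ol z)}$ and $\vp_n^*=\Phi_n^*/\|\Phi_n\|$ for their reversals. The Verblunsky coefficients $\alpha_n=-\ol{\Phi_{n+1}(0)}$ lie in the open unit disk $\mathbb D$, and
\[
\rho_n=(1-|\alpha_n|^2)^{1/2}=\|\Phi_{n+1}\|/\|\Phi_n\|.
\]

Fix $\zeta\in\T$ and put $v_n=(\vp_n(\zeta),\vp_n^*(\zeta))^T$. The Szeg\H o recursion (see Section 1.5 of \cite{simon1}) states that $v_{n+1}=A_nv_n$, where
\be\label{szego}
A_n=A(\alpha_n),\qquad
A(\alpha)=(1-|\alpha|^2)^{-1/2}
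\begin{pmatrix}\zeta&-\ol\alpha\\-\zeta\alpha&1\end{pmatrix}.
\ee
Since $v_0=(1,1)^T$ and $\det A_n=\zeta$, no $v_n$ vanishes. As $|\zeta|=1$, it follows that
\be\label{modulus}
|\vp_n^*(\zeta)|=|\vp_n(\zeta)|\neq0.
\ee

\subsection{The point mass problem}
For $0<\gamma<1$, let
\be\label{nu}
d\nu=(1-\gamma)\,d\mu+\gamma\,\delta_\zeta,\qquad
\Delta_n(\zeta)=\alpha_n(d\nu)-\alpha_n(d\mu).
\ee
The problem is to describe $\Delta_n(\zeta)$ for large $n$. When no measure is displayed, $d\mu$ is meant.

We need two known identities, both valid for every $d\mu$ and every $\zeta\in\T$. The first is the point mass formula, which goes back to Geronimus \cite{geronimus} and was put in the following form by Wong \cite{wong1}:
\be\label{pmf}
\Delta_n(\zeta)=\frac{\rho_n\,\ol{\vp_{n+1}(\zeta)}\,\vp_n^*(\zeta)}{\Theta_n},
\qquad
\Theta_n=\frac{1-\gamma}{\gamma}+\sum_{j=0}^n|\vp_j(\zeta)|^2.
\ee
The second gives the mass $\mu(\zeta)=\mu(\{\zeta\})$, with the convention $1/\infty=0$:
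\be\label{mass}
\mu(\zeta)=\Big(\sum_{j=0}^\infty|\vp_j(\zeta)|^2\Big)^{-1}.
\ee
Their short proofs are recalled in the Appendix.

\subsection{Gaps and Periodicity}
Let $(\beta_n)$ be a sequence in $\mathbb D$ of period $p$, and let $d\mu_\beta$ be the measure with these Verblunsky coefficients. Its essential spectrum consists of finitely many closed arcs, and $\zeta$ lies in one of the open gaps between them exactly when
\be\label{gap}
|\tr B_\infty|>2,\qquad\text{where }B_\infty=A(\beta_{p-1})\cdots A(\beta_0)
\ee
(Theorem 11.1.2 of \cite{simon2}). This inequality is all that we use about gaps. For $\beta_n\equiv L\neq0$ it reads $|1+\zeta|>2(1-|L|^2)^{1/2}$, so there is a single gap,
\be
\mathbb G_L=\{e^{i\theta}:|\theta|<2\arcsin|L|\}.
\ee

\section{Results}

Our main purpose is to give a simple proof of the following statement, which contains Theorem 2.1 of Wong \cite{wong}.

\begin{theorem}\label{thm1}
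Suppose that $\alpha_n\to L\in\mathbb D\setminus\{0\}$. Let $\zeta=e^{i\theta}\in\mathbb G_L$ with $|\theta|<\pi$, and define $d\nu$ by \eqref{nu}.
\begin{enumerate}
\item If $\mu(\zeta)>0$, then $|\vp_n(\zeta)|$ and $\Delta_n(\zeta)=\alpha_n(d\nu)-\alpha_n(d\mu)$ decay exponentially.
\item If $\mu(\zeta)=0$, then the following hold.
\begin{enumerate}
\item With $h(\zeta)=(\zeta-1)^2+4\zeta|L|^2$ and the principal square root,
\be\label{limit}
\Delta_n(\zeta)\to\Delta_\infty(\zeta)
=\ol{h(\zeta)^{1/2}}\;\frac{(\zeta-1)-h(\zeta)^{1/2}}{2\ol L}.
\ee
\item The limit $L+\Delta_\infty(\zeta)$ of $\alpha_n(d\nu)$ has modulus $|L|$. It equals $Le^{i\omega}$, where, with $s=\sin(\theta/2)$,
\be\label{phase}
\cos\omega=\frac{2s^2-|L|^2}{|L|^2},\qquad
\sin\omega=\frac{2s\sqrt{|L|^2-s^2}}{|L|^2}.
\ee
\item If $\sum_n|\alpha_{n+1}-\alpha_n|<\infty$, then $\sum_n|\Delta_{n+1}(\zeta)-\Delta_n(\zeta)|<\infty$.
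\end{enumerate}
\end{enumerate}
\end{theorem}

\noindent\textit{Two remarks about Theorem \ref{thm1}:\\
(i) Theorem 2.1 of \cite{wong} assumes bounded variation throughout, whereas here it is needed only for (2c). Theorem 2.3 of \cite{wong} had removed it from (2a) and (2b) at the point $\zeta=1$.\\
(ii) The conclusions show that $d\nu$ inherits the hypotheses, with the same gap. As in \cite{wong}, one may therefore insert finitely many masses in succession.}

\medskip

Running the argument in steps of length $p$ gives the periodic version, which contains Theorem 2.2 of \cite{wong}.

\begin{theorem}\label{thm2}
Suppose that $\alpha_n-\beta_n\to0$, where $(\beta_n)$ is a sequence in $\mathbb D$ of period $p$. Let $\zeta\in\T$ lie outside the essential spectrum of $d\mu_\beta$, and define $d\nu$ by \eqref{nu}.
\begin{enumerate}
\item If $\mu(\zeta)>0$, then $|\vp_n(\zeta)|$ and $\Delta_n(\zeta)$ decay exponentially.
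\item If $\mu(\zeta)=0$, then $(\Delta_{kp+j}(\zeta))_k$ converges for each $0\le j<p$. If in addition $\sum_n|\alpha_{n+p}-\alpha_n|<\infty$, then
\[
\sum_n|\Delta_{n+p}(\zeta)-\Delta_n(\zeta)|<\infty.
\]
\end{enumerate}
\end{theorem}

Before Wong's work, Peherstorfer--Steinbauer \cite{ps} had proved the convergence of $\alpha_n(d\nu)$ under a Szeg\H o condition on the arc. The only earlier proof of the bounded variation statements that we know of is the one in \cite{wong}. There the $A_n$ are diagonalized by Kooman's theorem \cite{kooman}, and coupled estimates on the two components of $v_n$ lead to a product asymptotic for $\vp_n(\zeta)$. The limit then comes from the Ces\`aro--Stolz theorem, and bounded variation from a separate estimate of double and triple sums.

We avoid all of these steps. The perturbation depends only on $\alpha_n$ and the two quotients $\vp_{n+1}(\zeta)/\vp_n(\zeta)$ and $\Theta_n/|\vp_n(\zeta)|^2$, so an asymptotic formula for $\vp_n(\zeta)$ is unnecessary. Each quotient obeys a first-order scalar recursion, and both recursions contract when $\mu(\zeta)=0$.

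The ingredients are classical. The convergence part of Lemma \ref{riccati} below is a second-order case of Poincar\'e's theorem \cite{poincare}, and its proof begins with the invariant region argument of \'Sleszy\'nski and Pringsheim for continued fractions (see \cite{lw}). Ratio asymptotics on arcs were obtained by Bello--L\'opez \cite{bello} and Barrios--L\'opez \cite{barrios}, and we claim no novelty for the convergence of the ratios. On the real line, ratios are a standard way to find limits of modified recursion coefficients; see Nevai \cite{nevai} and Bailey--Derevyagin \cite{bd}. Finally, \cite{wong} already applies a contraction estimate like Lemma \ref{contraction} to one auxiliary sequence, and it treats the periodic case with blocks of $p$ matrices, as we do.

\section{Tools}

\subsection{Regular sequences}
A sequence $(y_n)$ of numbers, vectors or matrices has bounded variation if $\sum_n\|y_{n+1}-y_n\|<\infty$. Such a sequence converges. From here on, the word \emph{regular} may be read throughout as ``of bounded variation'' or throughout as ``convergent''. Every argument holds under both readings.

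Regularity is unaffected by finitely many terms, and it has two further properties.
\begin{itemize}
\item[(R1)] If $(y_n)$ is regular and $F$ is $C^1$, in the real sense, near $\lim y_n$, then $(F(y_n))$ is regular. Indeed, $F$ is Lipschitz near that point. This covers sums, products, conjugates, and quotients whose denominators have non-zero limits.
\item[(R2)] If $(y_n)$ is regular and $x_n=O(\|y_{n+1}-y_n\|)$, then $(x_n)$ is regular with limit $0$. Indeed, $(x_n)$ is absolutely summable under the first reading and tends to $0$ under the second.
\end{itemize}

\begin{lemma}\label{contraction}
Let $(x_n)$ be bounded and $(y_n)$ regular. Suppose there are constants $0\le\kappa<1$, $C$ and $N$ such that
\be\label{contr}
|x_{m+1}-x_{n+1}|\le\kappa|x_m-x_n|+C\|y_m-y_n\|\qquad(m,n\ge N).
\ee
Then $(x_n)$ is regular.
\end{lemma}

\begin{proof}
If $(y_n)$ converges, then the finite number $\ell=\limsup_{m,n\to\infty}|x_m-x_n|$ satisfies $\ell\le\kappa\ell$, so $(x_n)$ is Cauchy. If $(y_n)$ has bounded variation, take $m=n+1$ in \eqref{contr} and sum over $N\le n<M$. This gives, for every $M>N$,
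\[
(1-\kappa)\sum_{n=N}^M|x_{n+1}-x_n|
\le|x_{N+1}-x_N|+C\sum_{n\ge N}\|y_{n+1}-y_n\|.\qedhere
\]
\end{proof}

\subsection{A Riccati recursion}

\begin{lemma}\label{riccati}
Let $|\xi|=1$ and let $(R_n)$ be a sequence of non-zero complex numbers. Suppose that $V_n=R_{n+1}+\xi/R_n$ is regular and $|\lim V_n|>2$. Then for some $q>1$, either
\begin{itemize}
\item[(i)] $|R_n|\le1/q$ for all large $n$, or
\item[(ii)] $|R_n|\ge q$ for all large $n$, and $(R_n)$ is regular.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $q>1$ and $N$ such that $|V_n|\ge1+q$ for $n\ge N$. Then
\be\label{triangle}
|R_{n+1}|+\frac1{|R_n|}\ge1+q\qquad(n\ge N).
\ee
If $|R_n|\le1$ for all $n\ge N$, then \eqref{triangle} gives (i). Otherwise $|R_k|>1$ for some $k\ge N$, and \eqref{triangle} gives $|R_n|\ge q$ for all $n>k$ by induction. In that case, for $m,n>k$, we have $|R_{n+1}|\le|V_n|+1$ and
\[
|R_{m+1}-R_{n+1}|\le q^{-2}|R_m-R_n|+|V_m-V_n|.
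\]
So $(R_n)$ is regular by Lemma \ref{contraction}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec1}

We drop the argument $\zeta$ from the notation. By hypothesis $(\alpha_n)$ is regular, and by (R1) so are $(\rho_n)$ and $(A_n)$.

\subsection{The quotients $R_n$ and $S_n$}
Put
\be\label{quotients}
R_n=\frac{\vp_{n+1}}{\vp_n},\qquad
S_n=\frac{\Theta_n}{|\vp_n|^2},\qquad
w_n=\frac{\vp_n^*}{\vp_n}.
\ee
Then $S_n\ge1$, and \eqref{modulus} gives $R_n\neq0$ and $|w_n|=1$. The point mass formula \eqref{pmf} and the first row of the Szeg\H o recursion become
\be\label{delta}
\Delta_n=\frac{\rho_n\ol{R_n}\,w_n}{S_n},\qquad
\ol{\alpha_n}\,w_n=\zeta-\rho_nR_n.
\ee
Dividing $\Theta_{n+1}=|\vp_{n+1}|^2+\Theta_n$ by $|\vp_{n+1}|^2$ gives the recursion for $S_n$:
\be\label{Srec}
S_{n+1}=1+|R_n|^{-2}S_n.
\ee

To get the recursion for $R_n$, use the Cayley--Hamilton identity $A_n+\zeta A_n^{-1}=(\tr A_n)I$. Applied to $v_{n+1}$, it yields
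\be\label{CH}
v_{n+2}+\zeta v_n=(\tr A_n)\,v_{n+1}+(A_{n+1}-A_n)\,v_{n+1}.
\ee
Divide the first component by $\vp_{n+1}$. Since $\|v_{n+1}\|=\sqrt2\,|\vp_{n+1}|$ by \eqref{modulus}, we obtain
\be\label{Rrec}
R_{n+1}+\frac{\zeta}{R_n}=\tr A_n+O(\|A_{n+1}-A_n\|).
\ee

\subsection{Decay or growth}\label{cases}
By (R1) and (R2), the right side of \eqref{Rrec} is regular with limit $\tr A(L)$. This limit has modulus greater than $2$ because $\zeta\in\mathbb G_L$. Hence Lemma \ref{riccati} applies.

\medskip
\noindent\textbf{First Case: $|R_n|\le1/q$ for large $n$.}
Then $\vp_n=O(q^{-n})$, so $\mu(\zeta)>0$ by \eqref{mass}. Since $\Theta_n\ge1$, formula \eqref{pmf} gives $|\Delta_n|\le|\vp_{n+1}\vp_n|=O(q^{-2n})$.

\medskip
\noindent\textbf{Second Case: $|R_n|\ge q$ for large $n$, and $(R_n)$ is regular.}
Then $|\vp_n|\to\infty$, so $\mu(\zeta)=0$ by \eqref{mass}. By \eqref{Srec}, $S_{n+1}\le1+q^{-2}S_n$ for large $n$, so $C=\sup_nS_n$ is finite. By \eqref{Srec} again, for large $m$ and $n$,
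\[
|S_{m+1}-S_{n+1}|\le q^{-2}|S_m-S_n|+C\,\big||R_m|^{-2}-|R_n|^{-2}\big|.
\]
Lemma \ref{contraction} shows that $(S_n)$ is regular. As $L\ne0$ and $S_n\ge1$, it follows from \eqref{delta} and (R1) that $(w_n)$ and $(\Delta_n)$ are regular.

\medskip
The first case therefore occurs exactly when $\mu(\zeta)>0$, and the second exactly when $\mu(\zeta)=0$. We have proved (1), (2c) and the existence of the limit in (2a).

\subsection{The value of the limit}
Assume $\mu(\zeta)=0$. Write
\[
\eta=e^{i\theta/2}=c+is,\qquad d=\sqrt{|L|^2-s^2},\qquad\rho=\sqrt{1-|L|^2}.
\]
Then $c>d>0$ and $\rho^2=c^2-d^2$. Let $\tau=\lim\rho_nR_n$. Passing to the limit in \eqref{Rrec} gives
\[
\tau^2-(1+\zeta)\tau+\zeta\rho^2=0.
\]
Since $1+\zeta=2\eta c$, the roots are $\eta(c\pm d)$, and $|\tau|\ge q\rho>\rho$ forces $\tau=\eta(c+d)$. Now \eqref{delta} and \eqref{Srec} give
\[
w_n\to\frac{\zeta-\tau}{\ol L}=\frac{\eta(is-d)}{\ol L},\qquad
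\frac1{S_n}\to1-\frac{\rho^2}{|\tau|^2}=\frac{2d}{c+d}.
\]
By \eqref{delta}, $\Delta_\infty$ is the product of these two limits and $\ol\tau$, so
\be
\Delta_\infty=\frac{2d(is-d)}{\ol L}.
\ee
This is \eqref{limit}, because $\zeta-1=2i\eta s$ and $h(\zeta)=4\zeta d^2$, whose principal square root is $2\eta d$. Finally, $|L|^2=s^2+d^2$ gives
\be
L+\Delta_\infty=\frac{s^2-d^2+2isd}{\ol L}=L\left(\frac{s+id}{|L|}\right)^2.
\ee
The last factor has modulus one, and its real and imaginary parts are those in \eqref{phase}. Thus (2a) and (2b) hold. \qed

\section{Proof of Theorem \ref{thm2}}

Call $(x_n)$ \emph{$p$-regular} if $(x_{kp+j})_k$ is regular for each $0\le j<p$. This property is preserved by shifting the index. By hypothesis $(\alpha_n)$ is $p$-regular. We keep the notation \eqref{quotients}, so that \eqref{delta} still holds, and we put
\be
B_n=A_{n+p-1}\cdots A_n,\qquad Q_n=\frac{\vp_{n+p}}{\vp_n}.
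\ee
Then $(B_n)$ is $p$-regular, $v_{n+p}=B_nv_n$ and $\det B_n=\zeta^p$. Since the trace is cyclic, $\tr B_n\to\tr B_\infty$. The Cayley--Hamilton identity for $B_n$ gives
\[
v_{n+2p}+\zeta^pv_n=(\tr B_n)\,v_{n+p}+(B_{n+p}-B_n)\,v_{n+p},
\]
and dividing the first component by $\vp_{n+p}$ gives
\be
Q_{n+p}+\frac{\zeta^p}{Q_n}=\tr B_n+O(\|B_{n+p}-B_n\|).
\ee
By (R1), (R2) and \eqref{gap}, Lemma \ref{riccati} applies to each sequence $(Q_{kp+j})_k$.

\medskip
\noindent\textbf{First Case: alternative (i) holds for some $j$.}
Then $\|v_{kp+j}\|$ decays exponentially in $k$. The matrices $A_n$ are bounded, so $\|v_n\|$ decays exponentially in $n$. Hence $\mu(\zeta)>0$ by \eqref{mass}, and $\Delta_n$ decays exponentially by \eqref{pmf}.

\medskip
\noindent\textbf{Second Case: alternative (ii) holds for every $j$.}
Then $(Q_n)$ is $p$-regular, and there is $q>1$ with $|Q_n|\ge q$ for all large $n$. In particular, $\mu(\zeta)=0$. It remains to show that $(\Delta_n)$ is $p$-regular.

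Let $(a_n,b_n)$ be the first row of $B_n$, so that $Q_n=a_n+b_nw_n$. By \eqref{szego}, each $\zeta^{-1/2}A_n$ belongs to the group
\[
\mathrm{SU}(1,1)=\left\{\begin{pmatrix}a&b\\\ol b&\ol a\end{pmatrix}:|a|^2-|b|^2=1\right\}.
\]
So $B_n$ is a unimodular multiple of such a matrix, and
\[
|\tr B_n|^2\le4|a_n|^2=4+4|b_n|^2.
\]
By \eqref{gap}, $\liminf|b_n|>0$. Therefore $w_n=(Q_n-a_n)/b_n$ is $p$-regular, and then so is $R_n=(\zeta-\ol{\alpha_n}w_n)/\rho_n$.

Next, divide $\Theta_{n+p}=\Theta_n+|\vp_{n+1}|^2+\dots+|\vp_{n+p}|^2$ by $|\vp_{n+p}|^2$ to get
\be
S_{n+p}=|Q_n|^{-2}(S_n+E_n),\qquad
E_n=\sum_{i=0}^{p-1}|R_n\cdots R_{n+i}|^2.
\ee
The sequence $y_n=(|Q_n|^{-2},E_n)$ is $p$-regular, and $|Q_n|^{-2}\le q^{-2}$ for large $n$. Hence $(S_n)$ is bounded, and there is a constant $C$ such that
\[
|S_{m+p}-S_{n+p}|\le q^{-2}|S_m-S_n|+C\|y_m-y_n\|
\]
for large $m$ and $n$. Lemma \ref{contraction}, applied on each residue class modulo $p$, shows that $(S_n)$ is $p$-regular. Since $S_n\ge1$, \eqref{delta} and (R1) show that $(\Delta_n)$ is $p$-regular. \qed

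\section*{Appendix: The two standard identities}

Write $K_n=\sum_{j=0}^n|\vp_j(\zeta)|^2$. All inner products and norms are taken in $L^2(d\mu)$.

\begin{proof}[Proof of \eqref{pmf}]
The polynomial $P=\Phi_{n+1}(\cdot,d\nu)-\Phi_{n+1}$ has degree at most $n$, and $P(0)=-\ol{\Delta_n(\zeta)}$. Let $t=\gamma(1-\gamma)^{-1}\Phi_{n+1}(\zeta,d\nu)$. The orthogonality relations for $d\nu$ and $d\mu$ give
\[
\langle f,P\rangle=-t\,\ol{f(\zeta)}\qquad(\deg f\le n).
\]
Taking $f=\vp_0,\dots,\vp_n$, we find $P(\zeta)=-tK_n$, which rearranges to $t=\Phi_{n+1}(\zeta)/\Theta_n$.

Now take $f=\Phi_n^*$. This polynomial is orthogonal to $z,\dots,z^n$, equals $1$ at the origin and has norm $\|\Phi_n\|$. Thus $\langle\Phi_n^*,P\rangle=\|\Phi_n\|^2P(0)$, and
\[
\Delta_n(\zeta)=\frac{\ol{\Phi_{n+1}(\zeta)}\,\Phi_n^*(\zeta)}{\|\Phi_n\|^2\,\Theta_n}.
\]
Since $\|\Phi_{n+1}\|=\rho_n\|\Phi_n\|$, this is \eqref{pmf}.
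\end{proof}

\begin{proof}[Proof of \eqref{mass}]
By the Cauchy--Schwarz inequality, $1/K_n$ is the minimum of $\|f\|^2$ over polynomials with $\deg f\le n$ and $f(\zeta)=1$. Hence
\[
\mu(\zeta)\le\frac1{K_n}\le\int\left|\frac{z+\zeta}{2}\right|^{2n}d\mu(z).
\]
The right side tends to $\mu(\zeta)$ by dominated convergence.
\end{proof}

\end{document}
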